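# Complete Devil's Staircase and Quantum Crystalline Order at Arbitrary Spin-Phonon Coupling in Rydberg Atom Arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atoms in optical tweezers move in response to the forces between Rydberg excitations. Diagonalization of a truncated spin model on twelve sites has indicated that this motion stabilizes a $\mathbb Z_3$ crystal at filling $2/3$. In this work, we determine the weak-driving crystalline phases of the chain in the thermodynamic limit, keeping the quantized longitudinal motion and the unexpanded van der Waals interaction. Without driving, we prove that the filling is a complete devil's staircase at every strength of the spin-phonon coupling. We then prove that every plateau $p/q$ survives at small nonzero Rabi frequency, with $\mathbb Z_q$ long-range order and $q$ levels that are degenerate up to exponentially small corrections. Both results also hold for the linearized and truncated models in explicit ranges of the coupling. In the truncated model, the $2/3$ crystal exists even without phonons, and we obtain its phonon-induced widening exactly.

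## Introduction

Repulsive particles on a chain crystallize by spreading out as evenly as the lattice permits [1]. For a convex pair potential, the filling is a complete devil's staircase as a function of the chemical potential [2]. Related structures occur in Frenkel-Kontorova chains [3] and for some nonconvex potentials [4]. Rydberg atom arrays realize the simplest of these crystals [5], and their melting under laser driving has been studied with effective theories [6] and tensor networks [7]. Every crystal is expected to survive weak driving [7]. The standard stability theorems, however, assume a classical Hamiltonian of finite range [8]. A recent approach that allows long-range couplings needs a macroscopic energy barrier, which this chain lacks [9].

Atomic motion adds a further difficulty, because it generates multi-spin interactions [10]. Zhang, Chen, and Zhang [11] studied their many-body consequences. They linearized the interaction in the displacements, neglected the phonon dressing of the drive, and truncated the induced interaction. On a ring of twelve sites they found a phase with unit cell $\uparrow\uparrow\downarrow$, which they attributed to phonons. This leaves open whether the order persists in large systems, whether it depends on the approximations, and which other crystals occur.

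In this work, we answer these questions at weak driving. We first show that the exact ground-state energy of the moving atoms is a convex pair energy plus a submodular remainder. This allows us to use the ordering arguments of Aubry and Le Daeron [3] (see also [12]). We then bound the energy of defects in the driven chain by splitting rings into shorter rings. That bound feeds a space-time Peierls argument in the spirit of Ref. [13].

## Model

We consider a ring of $N$ tweezers and set the lattice constant and $\hbar$ to one. As in the analysis of Ref. [11], we keep the displacement $u_j$ along the chain and take the trap to be independent of the internal state:

$$
H=\sum_{j=1}^N\Big(\frac\Omega2\sigma^x_j-\Delta n_j-\frac{\partial_{u_j}^2}{2m}+\frac K2u_j^2\Big)+\sum_{i<j}n_in_j\,v(j-i+u_j-u_i).\tag{1}
$$

Here $n_j\in\{0,1\}$ is the Rydberg occupation, $K=m\omega^2$, and $v(r)=V/r^6$ with $V>0$. Configurations are extended periodically, and the pair sum runs over $1\le i\le N$ and all integers $j>i$. We subtract the zero-point energy of the free atoms. The dimensionless spin-phonon coupling is $g=18V/K$, which equals $\chi R_b^6$ in the notation of Ref. [11].

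We treat three versions of the problem.

**Model I** is Eq. (1) without any expansion, for arbitrary $m,K,V>0$. Each atom is kept in its own tweezer by walls at $|u_j|=a$, for any fixed $0<a<1/2$.

**Model II** has no walls, and $v(r+x)$ is replaced by $v(r)+v'(r)x$. This is the linear spin-phonon model of Ref. [11], with no further approximation. We assume $g<1/15$.

**Model III** is the spin model diagonalized in Ref. [11],

$$
H=\sum_j\Big(\frac\Omega2\sigma_j^x-\Delta n_j-gVn_j(n_{j-1}-n_{j+1})^2\Big)+\sum_{i<j}n_in_j\,v(j-i).\tag{2}
$$

We assume $0\le g<g_c=\nabla^2v(2)/2V\approx0.485$, where $\nabla^2v(r)=v(r+1)-2v(r)+v(r-1)$.

To each model we assign a strictly convex comparison potential,

$$
v_0(r)=\begin{cases}\theta^2\,v(r+2a)&\text{(I)},\\ (1-15g)\,v(r)&\text{(II)},\\ (1-g/g_c)\,v(r)&\text{(III)},\end{cases}\tag{3}
$$

where $\theta=K/(K+\Lambda)$ and $\Lambda=2\sum_{r\ge1}v''(r-2a)$.

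A configuration with $M\ge1$ excitations is specified by their sites $s_\mu<s_{\mu+1}$, with $s_{\mu+M}=s_\mu+N$. We call it *even* if $s_\mu=\lfloor\mu/\rho+t\rfloor$ for some $t$, where $\rho=M/N$. Equivalently, $n_j=\lfloor j\rho+t'\rfloor-\lfloor(j-1)\rho+t'\rfloor$ for some $t'$. For a reduced fraction $\rho=p/q$, the even configurations are the $q$ translates of a single crystal $n^*$.

## Equilibrium Phases

The following two theorems hold for each of the three models. Let $e(\rho)$ be the limiting ground-state energy per site of the even configuration at $\Omega=\Delta=0$.

**Theorem 1.** *Let $\Omega=0$.*

*(a) For every $N$ and $M$, the configurations of lowest energy are exactly the even ones.*

*(b) The function $e$ is convex. For every reduced fraction $0<p/q<1$, the plateau $I_{p/q}=\big(e'_-(p/q),\,e'_+(p/q)\big)$ of detunings has width*

$$
|I_{p/q}|\ge\sum_{k\ge1}kq\,\nabla^2v_0(kq)>0.\tag{4}
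$$

*(c) These plateaus, together with the two half-lines on which the chain is empty or full, cover all detunings except a set of measure zero.*

**Theorem 2.** *Let $\Delta\in I_{p/q}$ and $\eta>0$. There are $\Omega_0>0$, $N_0$, and $C_0$ such that, for $0<|\Omega|<\Omega_0$ and every multiple $N\ge N_0$ of $q$, the ground state satisfies*

$$
\Big|\langle n_in_j\rangle-\frac1q\sum_{k=1}^q n^*_{i+k}n^*_{j+k}\Big|\le\eta\qquad\text{for all }i,j.\tag{5}
$$

*Each of the $q$ sectors with momentum $2\pi l/q$ contains a level within $C_0e^{-N}$ of the ground-state energy. The constants are uniform for $\Delta$ in compact subsets of $I_{p/q}$.*

The case $p/q=2/3$ establishes the $\uparrow\uparrow\downarrow$ phase of Ref. [11] in the thermodynamic limit. We prove the theorems in the next three sections. Throughout, $C$ denotes constants that do not depend on the system size or on $\Omega$.

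## Locality of the Phonon Response

A *pattern* $P$ is a cyclic word in the letters $0,1,*$. A letter $0$ or $1$ denotes a site whose spin is frozen to that value, and $*$ denotes a driven site. Frozen sites keep their motional degree of freedom. Let $E(P)$ be the ground-state energy of the corresponding ring of length $|P|$. Thus $E(*^N)$ is the ground-state energy of $H$, while a fully frozen word $w$ has the $\Omega=0$ energy $E(w)$. For frozen open chains we write $E_{\rm op}$ and define

$$\varphi_R=E_{\rm op}(n_1\dots n_R)-E_{\rm op}(n_2\dots n_R).$$

**Lemma 1.** *For any patterns $X,Y$ and any frozen word $z$, possibly empty,*

$$
|E(zXzY)-E(zX)-E(zY)|\le C(1+|z|)^{-4}.\tag{6}
$$

*Moreover, $|E(w)-E_{\rm op}(w)|\le C$, and $|\varphi_{R'}-\varphi_R|\le CR^{-5}$ for $R'\ge R$.*

*Proof.* Conjugating by $\prod_j\sigma^z_j$ if necessary, we take $\Omega\le0$. Expanding in the drive gives

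$$\operatorname{Tr}e^{-\beta H}=\int\mathcal Dn\,e^{-\beta F[n]}.$$

Here $\mathcal Dn$ is a product over sites of positive measures on spin histories, with weight $|\Omega|/2$ per flip. The quantity $F[n]$ is the free energy of the motional path integral for a given history.

We first replace $n_jn_k$ by arbitrary couplings $\lambda_{jk}(t)\in[0,1]$. Consider two systems, rings or open chains, whose couplings agree within an interval $J$. Let $r_j\ge1$ be the distance from $j\in J$ to the complement of $J$. We claim that in Model I the two path measures can be coupled so that

$$
|u_j(t)-u'_j(t)|\le Cr_j^{-6}\qquad(j\in J).\tag{7}
$$

Discretize imaginary time with step $t_0$. Each path measure is the equilibrium law of a Langevin dynamics reflected at the walls. As is standard for convex actions [14], we run the two dynamics with the same noise and initial data in $J$. The difference $\xi=u-u'$ obeys

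$$
\dot\xi_j=\frac m{t_0^2}\nabla_t^2\xi_j-K\xi_j+\sum_{k\in J\setminus\{j\}}c_{jk}(\xi_k-\xi_j)+b_j+\text{wall terms}.
$$

Here $0\le c_{jk}\le v''(|j-k|-2a)$, and $|b_j|\le Cr_j^{-6}$ collects the forces from outside $J$, including periodic images. The wall terms never increase $|\xi_j|$.

Set $h_j=(r_j+r_0)^{-6}$, so that $h_k/h_j\le(1+|j-k|/r_0)^6$. Since $v''(r)\propto r^{-8}$, we can fix $r_0$ such that

$$
2\sum_{r\ge1}v''(r-2a)\big[(1+r/r_0)^6-1\big]\le K/2 .
$$

At a space-time point that attains $A=\max|\xi_j(t)|/h_j$, the discrete time Laplacian does not increase $|\xi_j|$. Hence $\dot A\le-KA/2+C$, and $A$ stays bounded. Letting both dynamics equilibrate proves Eq. (7), uniformly in $t_0$ and $\beta$.

In Model II the interaction is linear in $u$, so only mean displacements are needed below. The mean $\langle u_j(t)\rangle$ is a weighted time average of the force on site $j$, divided by $K$. It is therefore bounded and satisfies Eq. (7). Model III has no displacements.

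Now cut a bond by multiplying every interaction across it by $\lambda$ and lowering $\lambda$ from one to zero. The change in $F$ is the $\lambda$-integral of the time-averaged expectation of those interactions. It is bounded by $C\sum_r r\cdot r^{-6}$.

If the cut lies in the middle of a frozen word $z$, this change depends on the rest of the system only up to $C(1+|z|)^{-4}$. Indeed, pairs within $|z|/4$ of the cut are controlled by Eq. (7), and the others contribute at most $C\sum_{r\ge|z|/4}r^{-5}$.

Cutting $zXzY$ in both copies of $z$ produces the same two open chains as cutting $zX$ and $zY$ once each. So Eq. (6) holds for $F$, history by history. Integrating over the product measure and letting $\beta\to\infty$ proves it for $E$. A single cut gives $|E-E_{\rm op}|\le C$.

Finally, $\varphi_R+\Delta n_1$ is the energy of a cut that involves only the pairs $(1,k)$. Pad the chains on the left with ground-state atoms and take $J=[-R,R]$. The pairs with $k\le R/2$ contribute $O(R^{-6})$ to $\varphi_{R'}-\varphi_R$, and the others contribute $O(R^{-5})$. ∎

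## Crystals without Driving

A function $G$ is *submodular* if

$$G(s\vee s')+G(s\wedge s')\le G(s)+G(s'),$$

where $\vee$ and $\wedge$ denote the componentwise maximum and minimum. On a convex domain closed under these operations, it suffices that all mixed second derivatives be nonpositive. A convex function of a difference $s_\nu-s_\mu$ is submodular. For

$$W(s)=\sum_{\mu<\nu}v_0(s_\nu-s_\mu),$$

the inequality is strict unless $s\le s'$ or $s'\le s$.

**Lemma 2.** *At fixed $N$ and $M$, the function $E(s)-W(s)$ is submodular.*

*Proof for Model I.* Ground-state atoms decouple. For the excited atoms we introduce $y_\mu=u_\mu+(1-\theta)s_\mu$. The potential energy becomes

$$
U(s,y)=\frac K2\sum_\mu\big[y_\mu-(1-\theta)s_\mu\big]^2+\sum_{\mu<\nu}v\big(y_\nu-y_\mu+\theta(s_\nu-s_\mu)\big).
$$

We allow real $s$. The domain $s_{\mu+1}-s_\mu\ge1$, $|y_\mu-(1-\theta)s_\mu|\le a$ is convex and closed under $\vee$ and $\wedge$.

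A pair of distinct atoms contributes $-v''$, $-\theta v''$, and $-\theta^2v''$ to the mixed derivatives of $U$ with respect to $(y_\mu,y_\nu)$, $(y_\mu,s_\nu)$, and $(s_\mu,s_\nu)$, respectively. The atoms are at most $s_\nu-s_\mu+2a$ apart and $v''$ is decreasing. The last contribution therefore remains nonpositive when $W$ is subtracted. The only other mixed derivative is

$$
\partial_{y_\mu}\partial_{s_\mu}U\le-(1-\theta)K+\theta\Lambda=0 .
$$

Thus $U-W$ is jointly submodular in $(s,y)$. So is the time-discretized action $\mathcal S$ built from $U-W$, because its kinetic part is a sum of terms proportional to $[y_\mu(t+t_0)-y_\mu(t)]^2$.

We now use the four functions theorem [15]. It states that if nonnegative functions on $\mathbb R^n$ satisfy $f_1(y)f_2(y')\le f_3(y\vee y')f_4(y\wedge y')$ for all $y,y'$, then $\int f_1\int f_2\le\int f_3\int f_4$. Apply it to $e^{-\mathcal S}$, extended by zero outside the domain, at $s$, $s'$, $s\vee s'$, and $s\wedge s'$. It follows that $-\beta^{-1}\ln\int e^{-\mathcal S}dy$ is submodular in $s$. The limits $t_0\to0$ and $\beta\to\infty$ give the claim.

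*Proof for Model II.* Completing the square gives

$$E=-\Delta M+\sum_{\mu<\nu}v(s_\nu-s_\mu)-gV\sum_\alpha B_\alpha^2,\qquad B_\alpha=\sum_{\nu\ne\alpha}(s_\nu-s_\alpha)^{-7}.$$

Let $r=s_\nu-s_\mu>0$. In $\partial_\mu\partial_\nu\sum_\alpha B_\alpha^2$, the terms with $\alpha\neq\mu,\nu$ are positive. For the other two we use $|B_\mu|\le\zeta(7)$ and $0\le\partial_\mu B_\mu\le14\zeta(8)$. This gives

$$
\partial_\mu\partial_\nu\sum_\alpha B_\alpha^2\ge-\big[392\,\zeta(8)+224\,\zeta(7)\big]r^{-8}\ge-630\,r^{-8}=-15\,v''(r)/V .
$$

After summing over periodic images, all mixed derivatives of $E-W$ are nonpositive.

*Proof for Model III.* The induced interaction equals

$$
-2gV\sum_\mu\mathbf 1[s_{\mu+1}-s_\mu=1]+2gV\sum_\mu\mathbf 1[s_{\mu+2}-s_\mu=2].\tag{8}
$$

The function $\mathbf 1[r=2]$ is convex on the integers $r\ge2$. By the definition of $g_c$, the function $(g/g_c)v(r)-2gV\mathbf 1[r=1]$ is convex on the integers $r\ge1$. Hence $E-W$ is a sum of convex functions of differences. ∎

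*Proof of Theorem 1(a).* Let $G$ be a translation-invariant submodular function of the configuration, and let $\epsilon>0$. By strictness, any two minimizers of $G+\epsilon W$ are ordered componentwise. Compare a minimizer $s_\mu$ with its translates $s_{\mu+k}-l$. The difference $s_{\mu+k}-s_\mu-l$ cannot change sign as $\mu$ varies, and its mean is $k/\rho-l$. It follows that

$$
|s_{\mu+k}-s_\mu-k/\rho|<1\qquad\text{for all }\mu,k.\tag{9}
$$

Hence $s_\mu=\lfloor\mu/\rho+t\rfloor$ with $t=\max_\mu(s_\mu-\mu/\rho)$. The choice $G=E-W$, $\epsilon=1$ proves (a). Letting $\epsilon\to0$ shows that even configurations minimize every such $G$.

*Proof of Theorem 1(b).* Both $E$ and $W$ are additive under concatenation up to a bounded error, so their energy densities $e$ and $e_W$ exist. Concatenate two long even words of different fillings, and compare the result with the even word of the combined filling. Since even words minimize both $E$ and $E-W$, both $e$ and $e-e_W$ are convex. The jump of $e'$ is therefore at least that of $e_W'$. By Eq. (9),

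$$
e_W(\rho)=\rho\sum_{k\ge1}\bar v_0(k/\rho),\tag{10}
$$

where $\bar v_0$ interpolates $v_0$ linearly between integers. The derivative of the $k$th term jumps by $x\nabla^2v_0(x)$ when $x=k/\rho$ is an integer. Summing these jumps gives the Bak-Bruinsma width [2] for $v_0$, which is the right side of Eq. (4).

*Proof of Theorem 1(c).* Let $e_R(\rho)$ be the average of $\varphi_R$ at $\Delta=0$ over the words $n_j=\lfloor j\rho+t\rfloor-\lfloor(j-1)\rho+t\rfloor$, with $t$ uniform in $[0,1]$. The mean energy of an open chain of length $R$ is $\sum_{r\le R}e_r$. Lemma 1 therefore gives $e_R\to e$.

The points $j\rho \bmod 1$ with $0\le j\le R$ keep their cyclic order between consecutive fractions of denominator at most $R$. Thus $e_R$ is affine on each of these intervals, of which there are at most $R^2$.

The words of length $2R$ at fillings $\rho$ and $\rho'$ differ only on a set of $t$ of measure at most $4R^2|\rho-\rho'|$. By Lemma 1, $e_{2R}-e_R$ has Lipschitz constant $CR^{-3}$. Summing over dyadic scales gives the same bound for $e-e_R$.

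So $e'$ varies by at most $CR^{-3}$ within each interval. The detunings outside the plateaus and half-lines have measure at most $R^2\cdot CR^{-3}$, which tends to zero. ∎

## Stability under Driving

Fix $\Delta\in I_{p/q}$ and let $f_0=e(p/q)-\Delta p/q$. We call the sites $j,\dots,j+q$ the *window* at $j$. If $n_i=n^*_{i+k}$ throughout this window, it has *phase* $k_j=k\in\mathbb Z_q$, and we set $D_j=0$. If there is no such $k$, it is a *defect*, and we set $D_j=1$. Any $q$ consecutive sites of the crystal determine $k$, so adjacent windows without defects have the same phase.

**Lemma 3.** *There is $c>0$ such that every frozen ring $w$ of length $N$ satisfies*

$$
E(w)\ge Nf_0+c\sum_{j=1}^ND_j-CN^{-4}.\tag{11}
$$

*Proof.* Let $\gamma>0$ be the distance from $\Delta$ to the nearer end of the plateau. Then $e(\rho)-\Delta\rho\ge f_0+\gamma|\rho-p/q|$, which already settles the case $M=0$. For $M\ge1$, define

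$$
Q(s)=\sum_{\mu=1}^M\sum_{k=1}^p\operatorname{dist}\Big(s_{\mu+k}-s_\mu,\ \big[\lfloor kq/p\rfloor,\lceil kq/p\rceil\big]\Big).
$$

Since $v_0$ is strictly convex, $W-\kappa Q$ is a sum of convex functions of integer differences for small $\kappa>0$. By Lemma 2, $E-\kappa Q$ is submodular. It is therefore minimized by the even word $w'$ with the same $M$ and $N$.

Equation (9) gives $Q(w')\le pqN|\rho-p/q|$. Applying Eq. (6) with $z=w'$ to many repetitions of $w'$ gives $E(w')\ge N[e(\rho)-\Delta\rho]-CN^{-4}$. For $\kappa\le\gamma/(pq)$ we obtain

$$E(w)\ge Nf_0+\kappa Q(w)-CN^{-4}.$$

It remains to compare $Q$ with the number of defects. Suppose that all terms of $Q$ with first index $\mu,\dots,\mu+p$ vanish. As after Eq. (9), the sites $s_\mu,\dots,s_{\mu+2p}$ then coincide with those of a crystal, so no defect starts in $[s_\mu,s_{\mu+1})$. Hence at most $(p+1)Q$ such gaps contain the start of a defect. Each gap has length at most $q+|s_{\mu+p}-s_\mu-q|$. Therefore $\sum_jD_j\le[q(p+1)+1]Q$. ∎

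The drive changes the energy by an extensive amount, so Lemma 3 does not directly control the driven chain. The next lemma gives a bound whose error grows only with the number of windows examined. Let $f=\lim_N E(*^N)/N$. By Eq. (6), this limit exists and $|E(*^N)-Nf|\le C$.

**Lemma 4.** *For every $\epsilon>0$, the following hold for all sufficiently small $|\Omega|$ and sufficiently large $N$, with each threshold independent of the other variable.*

*(a) For every nonempty set $S$ of sites,*

$$
H\ge Nf+\frac c2\sum_{j\in S}D_j-\epsilon|S|.\tag{12}
$$

*(b) There is an $N'$ with $|N'-N|<q$ and $E(*^{N'})\le N'f+\epsilon$.*

*Proof.* Write $\tilde E(P)=E(P)-|P|f$. Freezing spins restricts $H$ to a subspace, so $E(P)\ge E(*^{|P|})$ and $f\le f_0$. If $P$ contains a frozen word $z$, possibly empty, then splitting many repetitions of $P$ by Eq. (6) gives

$$
\tilde E(P)\ge-C(1+|z|)^{-4}.\tag{13}
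$$

Fix one constant $C$ for Eqs. (6), (11), and (13). From now on, $z=n^*_1\dots n^*_R$, where $R$ is a large multiple of $q$.

(a) Set $D_*=\lceil6C/c\rceil$ and $L=D_*(R+q)+q$. Switch off the drive within distance $L$ of $S$. This changes $H$ by at most $(2L+1)|S||\Omega|/2$ in norm. The undriven spins are now conserved, so it suffices to bound $\tilde E(P)$ for each resulting pattern $P$.

If the whole ring is frozen, we use Eq. (11) with $N\ge R$. Otherwise the frozen sites form at most $|S|$ arcs. We process them one at a time, writing $D(w)$ for the number of defects contained in the arc $w$.

1. Suppose $D(w)\ge D_*$. We split off the entire arc, using Eq. (6) with the empty word. By Eq. (11), its removal lowers $\tilde E$ by at least $cD(w)-2C\ge cD(w)/2+C$.

2. Suppose $D(w)<D_*$. At each end of the arc, one of the $D_*$ outermost blocks of length $R+q$ has no defect, and hence contains $z$. Thus $w=w_1zYzw_2$, where $Y$ contains every window that starts at a site of $S$ in this arc. We split off the frozen ring $zY$ and keep $w_1zw_2$. By Eqs. (6) and (11), this lowers $\tilde E$ by at least $c\sum_{j\in S\cap w}D_j-2CR^{-4}$.

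We apply Eq. (13) to the remaining ring. If the second case occurred, this ring contains $z$ and has $\tilde E\ge-CR^{-4}$. If not, it has $\tilde E\ge-C$, which the surplus in the first case covers. In all cases,

$$
\tilde E(P)\ge\frac c2\sum_{j\in S}D_j-3CR^{-4}|S| .
$$

Choosing $R$ large and then $|\Omega|$ small proves (a).

(b) Choose $R$ with $4CR^{-4}\le\epsilon/2$, and let $N>R+q$. On a ring of $kN$ sites, freeze $k$ blocks of length $R+q$ whose left ends are $N$ apart. Choose the frozen values to minimize the energy. This is the same as switching off the drive on those blocks, so the resulting pattern obeys

$$\tilde E(P)\le C+k(R+q)|\Omega|/2.$$

Evaluate Eq. (12) in the ground state of $P$. Take for $S$ the left ends of all windows inside the blocks, and use the tolerance $c/[16(R+q)]$. For small $|\Omega|$ and large $k$, this shows that at most $k/4$ blocks contain a defect.

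Each remaining block contains a copy of $z$ that starts within its first $q$ sites. Split the ring at these copies. By Eq. (6), the values of $\tilde E$ for the pieces sum to at most $\tilde E(P)+kCR^{-4}$. By Eq. (13), each is at least $-CR^{-4}$.

At least $k/2$ pieces lie between neighboring blocks, and so have a length $N'$ with $|N'-N|<q$. One of them satisfies

$$
\tilde E\le2C/k+(R+q)|\Omega|+4CR^{-4}\le\epsilon .
$$

Unfreezing its spins proves (b). ∎

*Proof of Theorem 2.* Let $N$ be a large multiple of $q$. We take $\epsilon=c/8$ and work on the ring of length $N'$ from Lemma 4(b). We will find that $N'=N$. With $E_0$ the ground-state energy of this ring, Lemma 4 gives

$$
H-E_0\ge\frac c2\sum_{j\in S}D_j-\frac c4|S|\qquad\text{for every }S.\tag{14}
$$

*Space-time defects are rare.* For $\Omega<0$, the semigroup $e^{-tH}$ improves positivity. The ground state $\psi$ is therefore unique, positive, and translation invariant. It defines a stationary probability measure on imaginary-time histories.

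Divide time into slabs of duration $\tau$. To an event within one slab, associate the operator obtained by restricting the path integral for $e^{-\tau(H-E_0)}$ to that event. The joint probability of events in different slabs is at most the product of the norms of these operators. We need two such norms.

1. Suppose $D_j=1$ throughout the slab for all $j\in S$. By Eq. (14), the norm is at most $e^{-c\tau|S|/4}$.

2. Suppose every spin in $S$ flips during the slab. Multiplying the drive on $S$ by $\lambda\ge1$ increases the weight of each such history by a factor of at least $\lambda^{|S|}$. The norm is thus at most $\lambda^{-|S|}e^{\tau\lambda|\Omega||S|/2}$. For $\lambda=2/(\tau|\Omega|)$, this is $(e\tau|\Omega|/2)^{|S|}$.

A *cell* consists of a site $j$ and a slab. We call it *good* if the window at $j$ has neither a flip nor a defect during the slab, and *bad* otherwise.

Among $\ell$ bad cells, either at least half have a static defect, or at least half have a flip. Each flip belongs to $q+1$ windows. Sum over the type of each cell and over the choice of a flipped site in it. For $e\tau|\Omega|\le2$, any $\ell$ given cells are then all bad with probability at most $\delta^\ell$, where

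$$
\delta=2\max\Big\{e^{-c\tau/8},\ (q+1)\big(e\tau|\Omega|/2\big)^{1/(2q+2)}\Big\}.
$$

We make $\delta$ as small as needed by choosing $\tau$ large and then $|\Omega|$ small.

*The phase is rigid.* The cells form a square lattice on a cylinder. We connect good cells through edges and bad cells through edges or corners, and use the usual planar duality between these two notions [16]. There are at most $8^\ell$ self-avoiding paths of $\ell$ cells from a given cell. For $8\delta<1$, all bad clusters are therefore finite almost surely, and some good circuit winds once around the cylinder.

The phase is constant along the lift of this circuit to the plane. Periodicity of the spins, on the other hand, gives $k_{j+N'}=k_j-N'$. Thus $q$ divides $N'$, and so $N'=N$.

Now take two cells that are $t$ slabs apart. If no good path joins them, there are two possibilities.

- One of them is bad or is enclosed by a bad circuit. A circuit of $\ell$ cells meets the forward time ray from that cell within $\ell$ steps.
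- A bad circuit that winds around the cylinder separates them. It has at least $N$ cells, and it meets a fixed path of at most $N+t+1$ cells between the two.

The probability that no good path joins the two cells is therefore at most

$$
2\sum_{\ell\ge1}(\ell+1)(8\delta)^\ell+(N+t+1)(8\delta)^N=O(\delta),\tag{15}
$$

uniformly in $N$ and in $t\le\lceil e^N\rceil$.

At $t=0$, any two phases $k_i$ and $k_j$ exist and agree with probability $1-O(\delta)$. Translation invariance gives $\Pr(k_0=k)=\Pr(k_1=k-1)$. Each value of the phase thus has probability $1/q+O(\delta)$, and Eq. (5) follows.

*Degeneracy.* Define $O_l=N^{-1}\sum_je^{2\pi ilk_j/q}$, where defects contribute zero. A translation multiplies $O_l$ by $e^{2\pi il/q}$, and $\|O_l\psi\|\le1$. For $T=\tau\lceil e^N\rceil$ and small $\delta$, Eq. (15) gives

$$
\langle O_l\psi|e^{-T(H-E_0)}|O_l\psi\rangle\ge\tfrac12 .
$$

The corresponding momentum sector therefore contains a level at or below $E_0+(\ln2)/T$.

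All constants depend on $\Delta$ only through $\gamma$, which gives the stated uniformity. ∎

## Experimental consideration

For Model III the plateaus can be located exactly. Evaluating Eq. (8) on even configurations gives

$$
e(\rho)=e(\rho)\big|_{g=0}-2gV(2\rho-1)_++2gV(3\rho-2)_+ ,
$$

where the first term is Eq. (10) with $v_0=v$. Using the particle-hole symmetry at $g=0$, we find

$$
I_{2/3}=(\Delta_--4gV,\ \Delta_++2gV),\qquad
\Delta_\pm=2\zeta(6)V-\sum_{k\ge1}\big[(1\pm3k)v(3k)\mp3k\,v(3k\pm1)\big].\tag{16}
$$

The sums give $\Delta_-\approx1.990V$ and $\Delta_+\approx2.030V$. The induced interaction widens the $2/3$ plateau by $6gV$, narrows the $1/2$ plateau by $4gV$, and leaves every other width unchanged.

This corrects the interpretation in Ref. [11] that the $\uparrow\uparrow\downarrow$ phase requires phonons. At $g=0$ it is the particle-hole image of the usual $\mathbb Z_3$ crystal [2,7], and Theorem 2 proves that it survives weak driving.

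Phonons do enlarge it considerably. The parameters proposed in Ref. [11], $\chi=10^{-3}$ and $R_b=1.7$, give $g\approx0.024$, which lies within our range for all three models. In Model III the plateau then grows from $0.040V$ to $0.184V$. The proposed drive is $\Omega\approx0.041V$, comparable to the bare width. This plausibly explains why the phase was seen only with phonons.

## Discussions

We have shown that quantized longitudinal motion preserves the complete devil's staircase of a Rydberg chain at any coupling strength, and that every crystal on it is stable under weak driving.

The restriction on $g$ in Model III is nearly sharp. In that model, the energy per excitation of $\uparrow\uparrow\downarrow\downarrow$ relative to $\uparrow\downarrow\uparrow\downarrow$ is

$$\frac12\sum_{k\ \rm odd}\nabla^2v(2k)-gV\approx(0.485-g)V.$$

The truncated model therefore favors dimers at larger $g$, much like the nonconvex lattice gases of Ref. [4]. Theorem 1 shows that this never happens in Model I.

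Several questions remain open. Our threshold $\Omega_0$ depends on the plateau and has not been optimized, and we do not claim that it reaches the drive proposed in Ref. [11]. We have not proved a spectral gap above the $q$ low-lying levels, and we have not studied the scar dynamics. It would also be interesting to include transverse motion, for which the proof of Lemma 2 does not apply and other crystals may occur.

## References

[1] J. Hubbard, Phys. Rev. B **17**, 494 (1978); V. L. Pokrovsky and G. V. Uimin, J. Phys. C **11**, 3535 (1978).

[2] P. Bak and R. Bruinsma, Phys. Rev. Lett. **49**, 249 (1982).

[3] S. Aubry and P. Y. Le Daeron, Physica D **8**, 381 (1983).

[4] J. Jędrzejewski and J. Miękisz, arXiv:cond-mat/9903163; Z. Lan, I. Lesanovsky, and W. Li, arXiv:1707.07931.

[5] H. Bernien *et al.*, Nature **551**, 579 (2017).

[6] H. Weimer and H. P. Büchler, Phys. Rev. Lett. **105**, 230403 (2010); E. Sela, M. Punk, and M. Garst, arXiv:1104.2603.

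[7] M. Rader and A. M. Läuchli, arXiv:1908.02068.

[8] C. Borgs, R. Kotecký, and D. Ueltschi, Commun. Math. Phys. **181**, 409 (1996); N. Datta, R. Fernández, and J. Fröhlich, J. Stat. Phys. **84**, 455 (1996).

[9] C. Yin and A. Lucas, arXiv:2603.13212.

[10] F. M. Gambetta, W. Li, F. Schmidt-Kaler, and I. Lesanovsky, arXiv:1907.11664; M. Magoni, R. Joshi, and I. Lesanovsky, Phys. Rev. Lett. **131**, 093002 (2023).

[11] S. Zhang, L. Chen, and P. Zhang, *Many-Body Physics from Spin-Phonon Coupling in Rydberg Atom Arrays*, arXiv:2507.16751.

[12] B. Hajek, Math. Oper. Res. **10**, 543 (1985).

[13] J. Ginibre, Commun. Math. Phys. **14**, 205 (1969); J. Fröhlich and E. H. Lieb, Commun. Math. Phys. **60**, 233 (1978).

[14] T. Funaki and H. Spohn, Commun. Math. Phys. **185**, 1 (1997).

[15] R. Ahlswede and D. E. Daykin, Z. Wahrsch. Verw. Gebiete **43**, 183 (1978); for the continuous version, S. Karlin and Y. Rinott, J. Multivariate Anal. **10**, 467 (1980).

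[16] H. Kesten, *Percolation Theory for Mathematicians* (Birkhäuser, 1982), Chap. 2.
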